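\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in,letterpaper]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[bookmarksopen,bookmarksdepth=2]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ev}{\Lambda}
\newcommand{\err}{\mathbf{Err}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bee}{\boldsymbol{e}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
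\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of $C^0$-nonuniqueness in 1D]{A short proof of
nonuniqueness for continuous solutions to 1D hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35L45, 35L65}
\keywords{Conservation laws, continuous weak solutions, non-uniqueness,
convex integration}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Chen, Vasseur and Yu:
under a curvature condition, continuous weak solutions of a strictly
hyperbolic $2\times2$ system in one space dimension are not determined by
their initial value. Each step of the construction adds a single wave, which
is carried by the characteristics of the current approximation. The iteration
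propagates only sup norms. It applies to every value $0<\ep<1$ of the
parameter in the condition, and it gives infinitely many solutions issued
from a constant state.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to prove, by an elementary argument, that
continuous solutions of one-dimensional conservation laws can fail to be
unique. We study $2\times2$ systems
\begin{equation}\label{eq cons}
\p_t\bu+\p_xf(\bu)=0,\qquad (t,x)\in\R_+\times\T,
\end{equation}
where $\R_+=[0,\infty)$ and $\T=\R/\Z$. The flux $f$ is a $C^\infty$ map from
a neighborhood of $0\in\R^2$ to $\R^2$. We assume strict hyperbolicity at the
origin. Near $0$ the matrix $Df(\bu)$ then has smooth real eigenvalues
$\ev^-(\bu)<\ev^+(\bu)$ and smooth unit right eigenvectors $\br_\pm(\bu)$.

The classical way to single out one weak solution is to impose an
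admissibility condition on its shocks \cite{Dafermos}. For solutions of small
total variation, Bressan and De Lellis \cite{BDL} showed that the Liu
condition is enough. Chen, Vasseur and Yu \cite{CVY} discovered that no
condition on shocks can be enough for general bounded solutions, because
uniqueness may fail among solutions that have no shocks at all.

To state their hypothesis, set
\[
\delta_\ev:=\ev^+(0)-\ev^-(0),\qquad A:=|\det(\br_-(0),\br_+(0))|,
\]
and let $\kappa_\pm$ be the curvature at $0$ of the integral curve of
$\br_\pm$ through $0$.

\begin{definition}[{\cite[Definition 1.1]{CVY}}]\label{cond}
Let $0<\ep<1$. System \eqref{eq cons} satisfies the condition
$\mathcal C_\ep$ when both curvatures $\kappa_\pm$ are positive and, for both
choices of sign,
\begin{equation}\label{eq cond}\tag{$\mathcal C_\ep$}
\big|(\nabla\ev^\pm\cdot\br_\pm)(0)\big|
\le\ep\,\frac{\kappa_\mp\delta_\ev}{A}.
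\end{equation}
\end{definition}

\subsection{Main result}
We prove the following statement.

\begin{theorem}\label{thetheo}
Let $0<\ep<1$, and let System \eqref{eq cons} satisfy $\mathcal C_\ep$. Then
there is $\eta>0$ with the following property. If $B\subset B(0,\eta)$ is any
ball and $\bar\bu$ is its center, then \eqref{eq cons} has infinitely many
global weak solutions in $C^0(\R_+\times\T;B)$ whose initial value is the
constant $\bar\bu$.
\end{theorem}

Weak solutions are understood in the usual way.

\begin{definition}\label{def weak}
A bounded measurable map $\bu$ is a global weak solution of \eqref{eq cons}
with initial value $\bu^{\rm in}$ if, for every
$\varphi\in C^1_c(\R\times\T)$,
\[
\int_0^\infty\!\!\int_\T\big(\bu\,\p_t\varphi+f(\bu)\,\p_x\varphi\big)
\,dx\,dt+\int_\T\bu^{\rm in}(x)\,\varphi(0,x)\,dx=0 .
\]
\end{definition}

\begin{remark}
Theorem \ref{thetheo} contains the main result of Chen, Vasseur and Yu
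\cite[Theorem 1.1]{CVY}. That result asserts, for some $\ep>0$, the existence
of two solutions in $C^0(\R_+\times\T;B)$ with a common initial value. As in
\cite{CVY}, no entropy inequality is imposed.
\end{remark}

Several recent works bear on this phenomenon. Cheng, Faile and Krupa
\cite{CFK} proved that, for genuinely nonlinear systems, it cannot occur among
small periodic solutions in $L^\infty_tC^\alpha_x$ with $\alpha>1/2$. Krupa
\cite{Krupa}, and Lorent and Peng \cite{LP}, constructed non-unique bounded
solutions of $p$-systems that satisfy one entropy inequality. Their methods
rely on rank-one convexity and do not yield continuous solutions. For the
isentropic Euler system in several dimensions, non-unique continuous entropy
solutions are due to Giri and Kwon \cite{GK}. We know of no proof of
\cite[Theorem 1.1]{CVY} other than the original one.

Our proof, like the original, is a convex integration in the line of De Lellis
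and Sz\'ekelyhidi \cite{DS}. Its basic mechanism comes from \cite{CVY}: one
oscillates along an eigenvector and adds a corrector that is quadratic in the
amplitude, and $\mathcal C_\ep$ controls the oscillation that the corrector
cannot remove. The simplification comes from four changes in the scheme.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item As in the work of Nash \cite{Nash} and Kuiper \cite{Kuiper}, we add one
wave at a time and choose its frequency last. There are then no cross terms
between the two families, no regularization of the iterates, and no
derivative bounds to propagate.
\item The phase solves the eikonal equation exactly. This device goes back to
geometric optics \cite{Lax}, and transported phases were used in convex
integration by Isett \cite{Isett}. It replaces the localization of the
eigenvalues in \cite{CVY}, and so removes the interactions between neighboring
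wave packets.
\item A function of time can be added to the error at no cost, much as a
multiple of the identity is absorbed by the pressure in \cite{DS,Isett}. Hence
the error needs no sign and no lower bound.
\item The scheme changes nothing at the times where the error vanishes. We can
thus prescribe the solution at $t=0$ and at $t=1$, which replaces the
dephasing argument of \cite{CVY}. Proving non-uniqueness through solutions that
are trivial outside a time interval is classical for the Euler equations
\cite{Scheffer,Isett}.
\end{enumerate}
No result of these papers is used below. We need only Taylor's formula and the
flow of an ordinary differential equation.

\subsection{Comment on Condition \texorpdfstring{$\mathcal C_\ep$}{C}}
A wave of either family cancels one component of the error. The condition says
that it disturbs the other component by at most about $\ep$ times as much,
which explains the range $\ep<1$. In fact only the product of the two
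inequalities matters. By Remark \ref{rem product}, the conclusion of Theorem
\ref{thetheo} holds as soon as
\begin{equation}\label{eq product}
\big|(\nabla\ev^-\cdot\br_-)(0)\,(\nabla\ev^+\cdot\br_+)(0)\big|
<\frac{\kappa_-\kappa_+\delta_\ev^2}{A^2}.
\end{equation}

\subsection{Example}
The model flux of \cite{CVY} is $f(u,v)=(uv/2+v,\;u-v^2/2)$. Here
$\br_\pm(0)=(\pm1,1)/\sqrt2$, and
$D^2f:(\br_\pm\otimes\br_\pm)=-\br_\mp/\sqrt2$ at the origin. Formulas
\eqref{eq hess} and \eqref{eq d} below give
$(\nabla\ev^\pm\cdot\br_\pm)(0)=0$ and $\kappa_\pm>0$, so Theorem
\ref{thetheo} applies.

\medskip
Section \ref{sec ideas} explains the method and contains the algebra. The
iteration step is carried out in Section \ref{sec scheme}, and we pass to the
limit in Section \ref{sec induct}. Theorem \ref{thetheo} is deduced in Section
\ref{sec nonunique}.

\section{Ideas of the proof}\label{sec ideas}

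From now on we assume $\mathcal C_\ep$. Fix $0<\eta_0\le1/2$ such that $f$,
$\ev^\pm$ and $\br_\pm$ are smooth near the closed ball $\{|\bu|\le\eta_0\}$.
Our solutions will take values in this ball. After multiplying $f$ by a cutoff
equal to $1$ near the ball, we may therefore assume that
$f\in C^\infty_c(\R^2;\R^2)$.

We will construct smooth solutions of
\begin{equation}\label{eq sub}
\p_t\bu+\p_xf(\bu)=\p_x\bE
\end{equation}
with smaller and smaller errors $\bE$. Suppose that we add to $\bu$ a fast
oscillation $\bv$ of mean zero, moving at the speed $\ev^\pm(\bu)$. To leading
order, $\bE$ then changes by the Rankine--Hugoniot defect
\[
f(\bu+\bv)-f(\bu)-\ev^\pm(\bu)\,\bv .
\]
To reach a continuous limit, we want this defect to reduce the error at every
point. An oscillation along a straight segment cannot do so, since it passes
through $\bv=0$. We oscillate instead along the osculating parabola of the
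integral curve of $\br_\pm$, translated so that the mean is zero. One component
of the defect is then constant along the oscillation, up to higher order
terms.

The next two lemmas make this precise. Define the vector fields
\[
\bk_\pm:=(\br_\pm\cdot\nabla)\br_\pm,\qquad
\bd_\pm:=\tfrac12\big(\ev^\pm\bk_\pm-Df\,\bk_\pm\big),\qquad
\bg_\pm:=\tfrac12(\nabla\ev^\pm\cdot\br_\pm)\,\br_\pm .
\]
Differentiating the relation $Df\,\br_\pm=\ev^\pm\br_\pm$ in the direction
$\br_\pm$ gives
\begin{equation}\label{eq hess}
\tfrac12D^2f:(\br_\pm\otimes\br_\pm)=\bd_\pm+\bg_\pm .
\end{equation}
The first lemma is a variant of the computation in \cite[Lemma 2.1]{CVY}. It
is the only place where $\mathcal C_\ep$ is used.

\begin{lemma}\label{lem structure}
The vectors $\bee_\pm:=\bd_\pm(0)$ form a basis of $\R^2$, and
$\bg_\pm(0)=\gamma_\pm\bee_\mp$ for some numbers $\gamma_\pm$ with
$|\gamma_\pm|\le\ep$.
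\end{lemma}

\begin{proof}
All quantities are evaluated at $0$. Write
$\bk_\pm=\alpha_\pm\br_\pm+\beta_\pm\br_\mp$. Since $\br_\pm$ is a unit vector
field, $\kappa_\pm=|\det(\br_\pm,\bk_\pm)|=|\beta_\pm|A$. Hence
\begin{equation}\label{eq d}
\bd_\pm=\pm\tfrac12\delta_\ev\beta_\pm\,\br_\mp,\qquad
|\bd_\pm|=\frac{\kappa_\pm\delta_\ev}{2A}.
\end{equation}
As $\kappa_\pm>0$, these two vectors form a basis. The vectors $\bg_\pm$ and
$\bd_\mp$ are both parallel to $\br_\pm$, and \eqref{eq cond} says exactly that
$|\bg_\pm|\le\ep|\bd_\mp|$.
\end{proof}

\begin{lemma}\label{lem wave}
For $|\bu|\le\eta_0$, $0\le a\le1$ and $|y|\le2$, let
\begin{equation}\label{eq v}
\bv_\pm(\bu,a,y):=a\,y\,\br_\pm(\bu)+\tfrac12a^2(y^2-1)\,\bk_\pm(\bu).
\end{equation}
There is a constant $C$, depending only on $f$, such that $|\bv_\pm|\le Ca$
and
\[
\big|f(\bu+\bv_\pm)-f(\bu)-\ev^\pm(\bu)\,\bv_\pm
-a^2\bee_\pm-\gamma_\pm a^2y^2\bee_\mp\big|\le Ca^2\big(a+|\bu|\big).
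\]
\end{lemma}

\begin{proof}
The first bound is clear. By Taylor's formula at $\bu$ and \eqref{eq hess},
\begin{align*}
f(\bu+\bv_\pm)-f(\bu)-\ev^\pm\bv_\pm
&=Df\,\bv_\pm-\ev^\pm\bv_\pm
 +\tfrac12a^2y^2D^2f:(\br_\pm\otimes\br_\pm)+O(a^3)\\
&=-a^2(y^2-1)\,\bd_\pm+a^2y^2(\bd_\pm+\bg_\pm)+O(a^3)\\
&=a^2\bd_\pm(\bu)+a^2y^2\bg_\pm(\bu)+O(a^3).
\end{align*}
Replacing $\bd_\pm(\bu)$ and $\bg_\pm(\bu)$ by their values at $0$ costs
$O(a^2|\bu|)$.
\end{proof}

\section{Subsolutions and approximation scheme}\label{sec scheme}

\subsection{Subsolutions}
The scheme acts on the following objects.

\begin{definition}
A subsolution is a pair $(\bu,\bE)$ of $C^\infty$ maps from $\R\times\T$ to
$\R^2$ which satisfies \eqref{eq sub} and for which $\bE$ has compact support.
A time $t$ is called exact if $\bE(t,x)=0$ for all $x\in\T$.
\end{definition}

We measure errors in the basis of Lemma \ref{lem structure}. For
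$\bE=E_-\bee_-+E_+\bee_+$, let
\[
\|\bE\|:=\sup|E_-|+\sup|E_+|,
\]
where the suprema are taken over $\R\times\T$. This norm is equivalent to the
sup norm, with constants depending only on $f$. We also fix
\[
\sigma:=\frac{1-\ep}{8}.
\]

\begin{proposition}\label{prop step}
There are $0<\eta\le\eta_0$ and $C_0\ge1$, depending only on $f$ and $\ep$,
with the following property. Let $(\bu,\bE)$ be a subsolution with
$\sup|\bu|\le\eta$ and $\|\bE\|\le\eta^2$. Then there is a subsolution
$(\tilde\bu,\tilde\bE)$, equal to $(\bu,\bE)$ at every exact time of
$(\bu,\bE)$, such that
\begin{equation}\label{eq step}
\sup|\tilde\bu-\bu|\le C_0\|\bE\|^{1/2},\qquad
\|\tilde\bE\|\le(1-\sigma)\|\bE\| .
\end{equation}
\end{proposition}

The proof occupies the rest of this section, and $\eta\le\eta_0$ is fixed in
Subsection \ref{subsec est}. There is nothing to prove if $\bE=0$. Otherwise,
since Lemma \ref{lem wave} is symmetric in the two families, we may assume that
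\[
M:=\sup|E_+|\ge\tfrac12\|\bE\|>0 .
\]
We will cancel $E_+$ with one wave of the $+$ family.

\subsection{Choice of amplitude, phase and profile}
The set of times $t$ with $\max_x|E_+(t,x)|\ge\sigma M$ is compact, and it lies
in the open set of times that are not exact. Choose a smooth function
$\chi:\R\to[0,1]$ that equals $1$ on the first set and has compact support in
the second. The amplitude is
\begin{equation}\label{eq a}
a(t,x):=\chi(t)\sqrt{(1+\sigma)M-E_+(t,x)} .
\end{equation}
It is smooth, because the radicand is at least $\sigma M$. By construction,
\begin{equation}\label{eq chi}
(1-\chi^2)|E_+|\le\sigma M,\qquad a^2\le(2+\sigma)M\chi^2 .
\end{equation}
In particular $a\le2\sqrt M\le2\eta\le1$.

The speed $\ev^+(\bu(t,x))$ is smooth, bounded and $1$-periodic in $x\in\R$.
The flow of $\dot x=\ev^+(\bu(t,x))$ from time $0$ to any time $t$ is therefore
an increasing diffeomorphism of $\R$ that commutes with $x\mapsto x+1$. The
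phase $\theta(t,\cdot)$ is its inverse. It is smooth in $(t,x)$, and
\begin{equation}\label{eq theta}
\p_t\theta+\ev^+(\bu)\,\p_x\theta=0,\qquad \p_x\theta>0,\qquad
\theta(t,x+1)=\theta(t,x)+1 .
\end{equation}

The profile is a smooth $1$-periodic function $h$ such that
\begin{equation}\label{eq h}
\int_0^1h\,ds=0,\qquad\int_0^1h^2\,ds=1,\qquad h^2\le1+\sigma .
\end{equation}
To obtain one, mollify $\operatorname{sign}(\sin2\pi s)$ at a small scale and
divide the result by its $L^2(0,1)$ norm.

\subsection{Iteration}
Let
\[
\bG(t,x,s):=\frac1{\p_x\theta(t,x)}
\int_0^s\bv_+\big(\bu(t,x),a(t,x),h(s')\big)\,ds' .
\]
By \eqref{eq v} and \eqref{eq h}, the integrand has mean zero in $s'$. Thus
$\bG$ is smooth and $1$-periodic in $x$ and in $s$, and it vanishes for
$t\notin\operatorname{supp}\chi$. In particular its derivatives are bounded.
For a positive integer $\lambda$, define on $\R\times\T$
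\[
\bW:=\frac1\lambda\,\bG(t,x,\lambda\theta),\qquad
y:=h(\lambda\theta),\qquad \bv:=\bv_+(\bu,a,y).
\]
The chain rule and \eqref{eq theta} give
\begin{equation}\label{eq dW}
\p_x\bW=\bv+O(\lambda^{-1}),\qquad
\p_t\bW=-\ev^+(\bu)\,\bv+O(\lambda^{-1}).
\end{equation}
Here and below, the terms $O(\lambda^{-1})$ are uniform on $\R\times\T$. Their
constants may depend on $(\bu,\bE)$ and on all the choices made so far, but not
on $\lambda$.

The new subsolution is
\begin{equation}\label{eq new}
\begin{aligned}
\tilde\bu&:=\bu+\p_x\bW,\\
\tilde\bE&:=\bE+\p_t\bW+f(\tilde\bu)-f(\bu)
-M\chi^2\big((1+\sigma)\bee_++\gamma_+\bee_-\big).
\end{aligned}
\end{equation}
The last term depends on $t$ alone, so $(\tilde\bu,\tilde\bE)$ satisfies
\eqref{eq sub}. This pair equals $(\bu,\bE)$ for
$t\notin\operatorname{supp}\chi$. Hence $\tilde\bE$ has compact support, and
nothing has changed at the exact times.

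\subsection{Estimate on the new error}\label{subsec est}
Recall that $f$ is Lipschitz, that $a^2\le3M$, and that $a+|\bu|\le3\eta$. By
\eqref{eq dW} and Lemma \ref{lem wave},
\[
\p_t\bW+f(\tilde\bu)-f(\bu)=a^2\bee_++\gamma_+a^2y^2\bee_-+\err,
\]
and
\[
\|\err\|\le C_1\eta M+O(\lambda^{-1}),\qquad
|\tilde\bu-\bu|\le2C\sqrt M+O(\lambda^{-1}),
\]
where $C_1>0$ depends only on $f$. We set
$\eta:=\min\{\eta_0,\sigma/(2C_1)\}$ and $C_0:=2C+1$; neither depends on
$(\bu,\bE)$. We then take $\lambda$ so large that
\[
\|\err\|\le\sigma M,\qquad\sup|\tilde\bu-\bu|\le C_0\sqrt M .
\]
Since $M\le\|\bE\|$, this gives the first inequality in \eqref{eq step}.

For the second, \eqref{eq a} and \eqref{eq new} yield
\[
\tilde\bE=(1-\chi^2)E_+\,\bee_+
+\big[E_-+\gamma_+(a^2y^2-M\chi^2)\big]\bee_-+\err .
\]
By \eqref{eq chi} and \eqref{eq h} we have $0\le a^2y^2\le(2+4\sigma)M\chi^2$,
and so $|a^2y^2-M\chi^2|\le(1+4\sigma)M$. As $\sup|E_-|=\|\bE\|-M$ and
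$|\gamma_+|\le\ep=1-8\sigma$, we conclude that
\begin{align*}
\|\tilde\bE\|
&\le\sigma M+\big(\|\bE\|-M\big)+\ep(1+4\sigma)M+\sigma M\\
&\le\|\bE\|-2\sigma M\le(1-\sigma)\|\bE\| .
\end{align*}
This proves Proposition \ref{prop step}.\qed

\section{Induction argument and convergence}\label{sec induct}

Let $\eta$ and $C_0$ be given by Proposition \ref{prop step}, and put
$C_*:=C_0\sum_{n\ge0}(1-\sigma)^{n/2}$.

\begin{proposition}\label{prop limit}
Let $(\bu_0,\bE_0)$ be a subsolution with
\begin{equation}\label{eq small}
\sup|\bu_0|+C_*\|\bE_0\|^{1/2}\le\eta .
\end{equation}
Then there is $\bu\in C^0(\R\times\T;\R^2)$, equal to $\bu_0$ at every exact
time of $(\bu_0,\bE_0)$, such that
\[
\sup|\bu-\bu_0|\le C_*\|\bE_0\|^{1/2},
\]
and whose restriction to $t\ge0$ is a global weak solution of \eqref{eq cons}
with initial value $\bu(0,\cdot)$.
\end{proposition}

\begin{proof}
We construct by induction subsolutions $(\bu_n,\bE_n)$ with
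\[
\|\bE_n\|\le(1-\sigma)^n\|\bE_0\|,\qquad
\sup|\bu_n-\bu_0|\le C_0\|\bE_0\|^{1/2}\sum_{j<n}(1-\sigma)^{j/2}.
\]
These bounds hold for $n=0$. If they hold for some $n$, then \eqref{eq small}
and $C_*\ge1$ give $\sup|\bu_n|\le\eta$ and $\|\bE_n\|\le\eta^2$. Proposition
\ref{prop step} then provides $(\bu_{n+1},\bE_{n+1})$ with
\[
\sup|\bu_{n+1}-\bu_n|\le C_0(1-\sigma)^{n/2}\|\bE_0\|^{1/2},
\]
and the bounds hold for $n+1$.

Consequently $\bE_n\to0$ uniformly, and $\bu_n$ converges uniformly to a
continuous map $\bu$ that obeys the stated estimate. A time that is exact for
$(\bu_0,\bE_0)$ remains exact at every step, so $\bu_n=\bu_0$ at that time for
all $n$. Finally, for $\varphi\in C_c^1(\R\times\T)$, integration by parts in
\eqref{eq sub} gives
\[
\int_0^\infty\!\!\int_\T
\big(\bu_n\,\p_t\varphi+(f(\bu_n)-\bE_n)\,\p_x\varphi\big)\,dx\,dt
+\int_\T\bu_n(0,x)\,\varphi(0,x)\,dx=0 .
\]
Letting $n\to\infty$, we obtain the identity of Definition \ref{def weak}.
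\end{proof}

\section{Exact times and non-uniqueness}\label{sec nonunique}

It remains to find subsolutions for which $t=0$ and $t=1$ are exact, and which
agree at the first time but not at the second.

\begin{proof}[Proof of Theorem \ref{thetheo}]
Let $B\subset B(0,\eta)$ have center $\bar\bu$ and radius $\rho>0$, so that
$|\bar\bu|+\rho\le\eta$. Fix $\zeta\in C_c^\infty((0,2))$ with $\zeta=1$ near
$t=1$. For $\bP\in C^\infty(\T;\R^2)$, set
\begin{gather*}
\bV(t,x):=\zeta(t)\Big[\bP(x)
-(t-1)\big(f(\bar\bu+\bP'(x))-f(\bar\bu)\big)\Big],\\
\bu_0:=\bar\bu+\p_x\bV,\qquad \bE_0:=\p_t\bV+f(\bu_0)-f(\bar\bu).
\end{gather*}
Then $(\bu_0,\bE_0)$ is a subsolution. The time $t=0$ is exact, and
$\bu_0(0,\cdot)=\bar\bu$. At $t=1$ we have $\bu_0=\bar\bu+\bP'$ and
$\p_t\bV=f(\bar\bu)-f(\bu_0)$, so this time is exact as well.

Since $f$ is Lipschitz, $\sup|\bu_0-\bar\bu|$ and $\|\bE_0\|$ are bounded by a
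fixed multiple of $\|\bP\|_{C^2}$. Hence, whenever $\|\bP\|_{C^2}$ is small
enough,
\[
\sup|\bu_0-\bar\bu|+C_*\|\bE_0\|^{1/2}<\rho .
\]
This implies \eqref{eq small}. Proposition \ref{prop limit} now gives a global
weak solution $\bu\in C^0(\R_+\times\T;B)$ with
\[
\bu(0,\cdot)=\bar\bu,\qquad\bu(1,\cdot)=\bar\bu+\bP' .
\]
There are infinitely many possible choices of $\bP'$, and they give distinct
solutions with the same initial value.
\end{proof}

\begin{remark}\label{rem product}
Assume \eqref{eq product} in place of $\mathcal C_\ep$. Then $\kappa_\pm>0$,
and the proof of Lemma \ref{lem structure} gives
$\bg_\pm(0)=\gamma_\pm\bee_\mp$ with $|\gamma_-\gamma_+|<1$. Multiplying
$\br_\pm$ by constants $c_\pm>0$ multiplies $\bk_\pm$, $\bd_\pm$ and $\bg_\pm$
by $c_\pm^2$. This preserves \eqref{eq hess} and multiplies $\gamma_\pm$ by
$(c_\pm/c_\mp)^2$. We can therefore arrange that $|\gamma_\pm|\le\ep$ for some
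$0<\ep<1$. The normalization $|\br_\pm|=1$ is not used after Lemma
\ref{lem structure}, so the rest of the proof applies unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDL}
{\sc A.~Bressan and C.~De~Lellis}, {\em A remark on the uniqueness of
solutions to hyperbolic conservation laws}, Arch. Ration. Mech. Anal., 247
(2023), Paper No.~106.

\bibitem{CVY}
{\sc R.~M.~Chen, A.~F.~Vasseur and C.~Yu}, {\em Non-uniqueness for continuous
solutions to 1D hyperbolic systems}, arXiv:2407.02927.

\bibitem{CFK}
{\sc J.~Cheng, C.~Faile and S.~G.~Krupa}, {\em The unique limit of the
Glimm--Lax construction for Sobolev data and obstructions to 1-d convex
integration}, arXiv:2601.01349.

\bibitem{Dafermos}
{\sc C.~M.~Dafermos}, {\em Hyperbolic conservation laws in continuum physics},
4th ed., Springer, 2016.

\bibitem{DS}
{\sc C.~De~Lellis and L.~Sz\'ekelyhidi~Jr.}, {\em Dissipative continuous Euler
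flows}, Invent. Math., 193 (2013), pp.~377--407.

\bibitem{GK}
{\sc V.~Giri and H.~Kwon}, {\em On non-uniqueness of continuous entropy
solutions to the isentropic compressible Euler equations}, Arch. Ration. Mech.
Anal., 245 (2022), pp.~1213--1283.

\bibitem{Isett}
{\sc P.~Isett}, {\em H\"older continuous Euler flows in three dimensions with
compact support in time}, Annals of Mathematics Studies 196, Princeton
University Press, 2017; arXiv:1211.4065.

\bibitem{Krupa}
{\sc S.~G.~Krupa}, {\em The computational ansatz for convex integration of
hyperbolic systems and a resolution of the Strong Trace Conjecture},
arXiv:2609.09353.

\bibitem{Kuiper}
{\sc N.~H.~Kuiper}, {\em On $C^1$-isometric imbeddings. I, II}, Indag. Math.,
17 (1955), pp.~545--556, 683--689.

\bibitem{Lax}
{\sc P.~D.~Lax}, {\em Asymptotic solutions of oscillatory initial value
problems}, Duke Math. J., 24 (1957), pp.~627--646.

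\bibitem{LP}
{\sc A.~Lorent and G.~Peng}, {\em Convex integration solutions to the
$p$-system with one entropy}, arXiv:2612.47080.

\bibitem{Nash}
{\sc J.~Nash}, {\em $C^1$ isometric imbeddings}, Ann. of Math. (2), 60 (1954),
pp.~383--396.

\bibitem{Scheffer}
{\sc V.~Scheffer}, {\em An inviscid flow with compact support in space-time},
J. Geom. Anal., 3 (1993), pp.~343--401.

\end{thebibliography}

\end{document}
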